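# Sharp Rates for Recombining Tree Approximations of Optimal Stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the rate of convergence of the recombining trinomial tree of Bayraktar, Dolinsky and Guo for optimal stopping of a one-dimensional diffusion with bounded measurable coefficients. For Lipschitz rewards the error after $n$ steps is $O(n^{-1/2})$, where $O(n^{-1/4})$ was known. For semiconvex payoffs, including puts and calls, it is $O(n^{-1})$. Both rates are sharp, and a stopping time read off the tree is optimal up to the same order. As a consequence, the Cox–Ross–Rubinstein price of the American put has error $O(n^{-1})$, with no logarithmic factor.

**Keywords.** American options, optimal stopping, recombining trees, rate of convergence.

## 1. Introduction

Pricing an American option means solving an optimal stopping problem, and on a finite horizon this has to be done numerically. Bayraktar, Dolinsky and Guo [3] constructed a recombining trinomial tree for diffusions with merely measurable coefficients. By Skorokhod embedding they bounded its error by $O(n^{-1/4})$ for Lipschitz rewards. They observed faster convergence in experiments and left the explanation open.

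*Our first result* gives the rate $n^{-1/2}$ under the hypotheses of [3, Theorem 2.2]. We interpolate the value function of the tree and evaluate it along the diffusion. The resulting defect is controlled by the time increments of the discrete value function.

*Our second result* gives the rate $n^{-1}$ for discounted semiconvex payoffs, for the same diffusions. Here the time increments solve a discrete heat equation in an expanding domain, and energy estimates give one more order of cancellation. To avoid a logarithmic loss near maturity, we show that the tree does not exercise close to a strong kink of the payoff.

**Comparison with earlier work.** Embedding gives the exponent $1/4$ for games in local volatility models [7], and for Wasserstein approximation of general one-dimensional diffusions [1]. It gives $n^{-1/2}$ for Brownian stopping problems with smooth payoffs [11]. For problems without early exercise, see [4] on Lipschitz data and [12] on the rate $n^{-1}$ for European options.

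For the American put in the Black–Scholes model, the best result we know is Lamberton's [10], which improves [9]:
$$-C(\ln n)^{\bar\alpha}/n\le V_n-V\le C(\ln n)^{\alpha}/n .$$
Here $\alpha=\bar\alpha=1$ if the dividend yield exceeds the interest rate, and $\alpha=5/4$, $\bar\alpha=3/2$ otherwise. The idea of controlling the error by quadratic estimates on the second time derivative is Lamberton's, and such estimates go back to Friedman [6] and Kinderlehrer. We prove them for the tree itself, using exponential weights in the manner of Davies, and need no regularity of the exercise boundary. We do not treat the correlated random walk scheme of [3], or the general step distributions allowed in [10].

In summary:

- We obtain the sharp rates $n^{-1/2}$ and $n^{-1}$, for values and for stopping times.
- We remove the logarithms from the bound for the Cox–Ross–Rubinstein put.
- We show that a new stopping time is needed, because the one in [3] can lose $n^{-1/4}/\log n$.

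Section 2 states the results, Sections 3 and 4 prove them, and Section 5 contains the lower bounds.

## 2. Preliminaries and Main Results

### 2.1. The setup

Let
$$dY_u=\mu(Y_u)\,du+\sigma(Y_u)\,dW_u,\qquad Y_0=x .$$

**Assumption 2.1.** The functions $\mu,\sigma,1/\sigma$ are bounded and measurable on $\mathbb R$.

The equation then has a weak solution, unique in law and strong Markov. Fix barriers $-\infty\le B_-<x<B_+\le\infty$. Let $\zeta$ be the exit time of $Y$ from $(B_-,B_+)$, and put $X_u=Y_{u\wedge\zeta}$. Write $\langle y\rangle=1+|y|$. The reward satisfies
$$|f(u,y)-f(u',y')|\le L\big(\langle y\rangle|u-u'|+|y-y'|\big),\tag{2.1}$$
and the value is $V=\sup_{\tau\le T}\mathbb E f(\tau,X_\tau)$.

The scale function $S$ and speed measure $m$ are given by
$$S'(y)=\exp\Big(-\int_x^y\frac{2\mu}{\sigma^2}\Big),\qquad m(dy)=\frac{2\,dy}{\sigma^2(y)S'(y)} .$$
The generator is $\mathcal L=\frac{d}{dm}\frac{d}{dS}$. Note that $S'(y)\le e^{C|y-z|}S'(z)$.

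### 2.2. The trinomial tree

Let $h=T/n$ and $\delta=\bar\sigma\sqrt h$. The *nodes* are the points $x_i=x+i\delta$ in $[B_-,B_+]$, and finite barriers are required to be nodes. A *cell* is an interval between consecutive nodes. Let $\phi_i$ be $1$ at $x_i$, $0$ at the other nodes, and affine in $S$ on each cell.

Barrier nodes are absorbing. At an interior node put $m_i=\int\phi_i\,dm$ and
$$P_{i,i\pm1}=\frac{h}{m_i\,|S(x_{i\pm1})-S(x_i)|},\qquad q_i=P_{i,i+1}+P_{i,i-1},\qquad P_{ii}=1-q_i .\tag{2.2}$$
Thus $h/q_i$ is the mean exit time of $Y$ from $(x_{i-1},x_{i+1})$, started at $x_i$. The tree is *admissible* if all $q_i\le1$ and $\bar\sigma\le\sigma^*$, a fixed constant.

This is the tree of [3]. There $X$ is sampled at stopping times $\vartheta_k$ whose increments have conditional mean $h$. The sampled chain leaves $x_i$ exactly when $X$ leaves $(x_{i-1},x_{i+1})$, so Wald's identity gives (2.2). The condition $\bar\sigma>\sup|\sigma|+\sqrt h\sup|\mu|$ imposed there implies $q_i\le1$. Remark 3.1 covers the approximate calibration also used in [3].

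Constants $c,C>0$ depend only on $T,x,B_\pm,\sigma^*$, the bounds in Assumption 2.1, and the rate $r$ below. Since $q_i\asymp\bar\sigma^{-2}$, an admissible tree satisfies
$$\delta\asymp\sqrt h,\qquad c\le q_i\le 1,\qquad P_{i,i\pm1}=\tfrac12q_i(1\pm b_i),\qquad |b_i|\le \min(C\delta,1-c).\tag{2.3}$$

**Optimal stopping on the tree.** Let $k$ count the steps to maturity, and put $f^k=f(T-kh,\cdot)$. Define
$$J^0=f^0,\qquad J^{k+1}=\max(f^{k+1},PJ^k),\qquad V_n=J^n(x).$$
Let $\mathcal D_k$ be the set of nodes where $J^k=f^k$, and set
$$\tau_n=T\wedge\inf\{u\in[0,T]:X_u\in\mathcal D_{\lceil (T-u)/h\rceil}\}.$$
This rule stops when the diffusion touches a node at which the tree exercises at the current date.

### 2.3. Main results

**Theorem 2.1.** *Under Assumption 2.1 and (2.1), every admissible tree satisfies*
$$|V-V_n|\le CLn^{-1/2},\qquad V-\mathbb Ef(\tau_n,X_{\tau_n})\le CLn^{-1/2}.$$

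**Assumption 2.2.** The reward is $f(u,y)=e^{-ru}g(y)$, where $r\ge0$, $g\ge0$, $g(0)\le L$, $|g'|\le L$, and $g''\ge-L$ in the sense of distributions.

This includes every nonnegative convex Lipschitz payoff. No relation between the kinks of $g$ and the grid is required.

**Theorem 2.2.** *Under Assumptions 2.1 and 2.2, every admissible tree satisfies*
$$|V-V_n|\le CLn^{-1},\qquad V-\mathbb Ef(\tau_n,X_{\tau_n})\le CLn^{-1}.$$

**Corollary 2.3.** *In the Black–Scholes model with interest rate $r\ge0$ and any dividend yield, the $n$-step Cox–Ross–Rubinstein price of the American put differs from the true price by $O(n^{-1})$.*

## 3. Proof of Theorem 2.1

By homogeneity we take $L=1$. The letters $s,t$ denote times to maturity, and
$$G_t(z)=t^{-1/2}e^{-2|z|/\sqrt t}.$$
For a function $a$ on the nodes, let $\mathcal Ia=\sum_ia_i\phi_i$. For $z\in[x_i,x_{i+1})$ let
$$\widehat a(z)=|a_i|+|a_{i+1}|,\qquad \nabla a(z)=(a_{i+1}-a_i)/\delta .$$
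All three functions vanish outside $[B_-,B_+]$. We write $\Delta_I$ for the increment across a cell $I$, and $\mathcal L_na=(Pa-a)/h$.

*Step 1: interpolation.* Put $w^k=(J^{k+1}-J^k)/h$ and $\lambda^k=(J^{k+1}-PJ^k)/h$. Then
$$w^k=\mathcal L_nJ^k+\lambda^k,\qquad\lambda^k\ge0,\qquad \lambda^k=0\ \text{ off }\mathcal D_{k+1}.\tag{3.1}$$
For $kh\le s\le(k+1)h$ define $U(s,\cdot)=\mathcal I\big(J^k+(s-kh)w^k\big)$. Inside this time interval define a signed measure $\mathcal R_s$ by
$$\mathcal R_s(\psi)=\sum_{I}\left[\int_I\big(\psi\,\mathcal Iw^k-\mathcal I(\psi w^k)\big)\,dm+(s-kh)\frac{\Delta_Iw^k\,\Delta_I\psi}{\Delta_IS}\right].\tag{3.2}$$
By (2.2), the jump of $d(\mathcal Ia)/dS$ at an interior node is $m_i(\mathcal L_na)_i$. So (3.1) and summation by parts give, as measures on $(B_-,B_+)$,
$$\partial_sU\,m-d\big(\partial U/\partial S\big)=\sum_i m_i\lambda^k_i\,\mathrm{Dirac}_{x_i}+\mathcal R_s .\tag{3.3}$$
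The integrand in (3.2) equals $\sum_iw_i^k\phi_i(\psi-\psi(x_i))$. Also, $m(I)$ and $h/\Delta_IS$ are both at most $C\sqrt h/S'$ on $I$. Hence
$$|\mathcal R_s(\psi)|\le C\sqrt h\int\widehat{w^k}(z)\,|\psi'(z)|\,\frac{dz}{S'(z)} .\tag{3.4}$$

*Step 2: a formula for the error.* Let $p_t(y,z)$ be the transition density of $Y$ with respect to $m$. Let $\ell^z$ be the local time of $Y$, normalized as the occupation density with respect to $m$. Then $\mathbb E_y\ell^z_u=\int_0^up_t(y,z)\,dt$; see [8].

Each $\phi_i(Y)$ is a piecewise affine function of the local martingale $S(Y)$. Tanaka's formula and (3.3) therefore give
$$U(T-u,X_u)=U(T,x)+M_u-A_u-R_{u\wedge\zeta},$$
where the three processes are as follows.

- $M$ is a martingale, since $\partial_yU$ grows at most linearly.
- $A$ grows at rate $\sum_im_i\lambda_i^k\,d\ell^{x_i}_u$ before $\zeta$, and at rate $\lambda^k(X_\zeta)\,du$ after $\zeta$. Here $k=\lfloor (T-u)/h\rfloor$.
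- $dR_u=\int\mathcal R_{T-u}(dz)\,d\ell_u^z$. Atoms of $\mathcal R$ at the barriers contribute nothing before $\zeta$.

By (3.1), $A$ is nondecreasing and $A_{\tau_n}=0$. Put
$$Z(t,y)=\int_0^t\mathcal R_s\big(p_{t-s}(y,\cdot)\big)\,ds .$$
The strong Markov property gives $\mathbb E(R_T-R_\tau\mid\mathcal F_\tau)=Z(T-\tau,Y_\tau)$. So for every stopping time $\tau\le T$,
$$\mathbb EU(T-\tau,X_\tau)=U(T,x)-\mathbb EA_\tau-Z(T,x)+\mathbb EZ\big(T-(\tau\wedge\zeta),X_\tau\big).\tag{3.5}$$

*Step 3: conclusion.* By (3.4) and Lemmas 3.1 and 3.4 below,
$$|Z(t,y)|\le C\sqrt h\,\langle y\rangle\int_0^t\frac{ds}{\sqrt{s(t-s)}}\le C\sqrt h\,\langle y\rangle .$$
Lemma 3.4 also gives $h|w^k(y)|\le C\sqrt h\langle y\rangle$. Together with (2.1), this shows that
$$U(s,y)\ge f(T-s,y)-C\sqrt h\langle y\rangle\quad\text{on }[0,T]\times[B_-,B_+].$$
It also shows that $|U(s,y)-f(T-s,y)|\le C\sqrt h\langle y\rangle$ when $s=0$ or $y\in\mathcal D_{\lceil s/h\rceil}$.

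Since $U(T,x)=V_n$, formula (3.5) yields $\mathbb Ef(\tau,X_\tau)\le V_n+C\sqrt h$ for every $\tau$. It also yields $\mathbb Ef(\tau_n,X_{\tau_n})\ge V_n-C\sqrt h$. Both assertions follow. $\square$

### 3.1. Technical estimates for the proof of Theorem 2.1

We use Aronson's upper bound [2]. It says that the fundamental solution of $\partial_t=\partial(a\,\partial)+b\,\partial$ on the line is at most $Ct^{-1/2}e^{-c|y-z|^2/t}$ for $t\le2T$. Here $a>0$, the functions $a,1/a,b$ are bounded and measurable, and the constants depend only on their bounds and on $T$.

**Lemma 3.1.** *For $0<t\le T$,*
$$p_t(y,z)+\sqrt t\,|\partial_zp_t(y,z)|+t\,|\partial_tp_t(y,z)|\le CS'(z)\,t^{-1/2}e^{-c|y-z|^2/t}\le CS'(z)G_t(y-z).$$

*Proof.* In the bi-Lipschitz coordinate $\int2\sigma^{-2}dy$, the generator has Aronson's form and its fundamental solution is $p_t(y,z)/S'(z)$. This gives the bound on $p$, up to time $2T$.

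The time derivative is handled by interpolation, as in [5]. The semigroup is symmetric in $L^2(m)$, so the spectral theorem gives
$$|\partial_t^2p_t(y,z)|\le Ct^{-2}\sqrt{p_{t/2}(y,y)\,p_{t/2}(z,z)}\le Ct^{-5/2}S'(z)e^{C|y-z|}.$$
Now apply
$$|\partial_tp_t|\le\frac2{\varepsilon t}\sup_{[t,2t]}p+\varepsilon t\sup_{[t,2t]}|\partial_t^2p|$$
with $\varepsilon=e^{-c'|y-z|^2/t}$ and $c'$ small.

Finally, at some point of $[z,z+\sqrt t]$ we have $|\partial_zp|\le2t^{-1/2}\sup p$, the supremum being over this interval. On the same interval $\partial_zp/S'$ varies by at most $\int|\partial_tp|\,dm$. This bounds $\partial_zp$. $\square$

Let $\Pi$ be the transition matrix on $\mathbb Z$ that agrees with $P$ at interior nodes and with simple random walk elsewhere. It satisfies (2.3). Call a sequence of functions $v^k:\mathbb Z\to[0,\infty)$ *monotonically killed* if $v^{k+1}\le\Pi v^k$ and
$$v_i^{k+1}<(\Pi v^k)_i\quad\Longrightarrow\quad v_i^0=\dots=v_i^k=0 .$$
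For any sequence write $\bar v^k=(v^k+v^{k+1})/2$. This averaging allows us to include periodic chains, where $q_i=1$.

**Lemma 3.2.** *Let $v$ be monotonically killed and $1\le K\le n$. Let $\omega_i>0$ satisfy $|\log(\omega_{i+1}/\omega_i)|\le\alpha/\sqrt K$, and put $\|a\|^2=\sum_i\omega_ia_i^2$. Then for $K\le k\le12K$,*
$$\|\bar v^k\|^2+K\sum_i\omega_i(\bar v_{i+1}^k-\bar v_i^k)^2+K\sum_{j=K}^{12K}\|\bar v^j-\bar v^{j-1}\|^2\le C_\alpha\|v^0\|^2 .$$

*Proof.* Assume $\|v^0\|<\infty$, and let constants depend on $\alpha$. Put $\pi_i=\omega_i/q_i$. Define symmetric weights by $\gamma_{i,i\pm1}=\frac12\sqrt{\omega_i\omega_{i\pm1}}$, $\gamma_{ii}=\pi_i\Pi_{ii}$, and $\gamma_{ij}=0$ otherwise. Since $\delta\le CK^{-1/2}$, (2.3) gives
$$\pi_i\Pi_{ij}\asymp\gamma_{ij},\qquad|\pi_i\Pi_{ij}-\gamma_{ij}|\le CK^{-1/2}\gamma_{ij}.\tag{3.6}$$
Set
$$N_k=\sum_{i,j}\gamma_{ij}(v_i^k)^2\asymp\|v^k\|^2,\qquad Q_k=\sum_{i,j}\gamma_{ij}(v_i^k-v_j^{k-1})^2 .$$

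Because $0\le v^k\le\Pi v^{k-1}$, we have $N_k\le CN_{k-1}$ and
$$\sum_j\Pi_{ij}(v_j^{k-1}-v_i^k)^2\le\sum_j\Pi_{ij}\big((v_j^{k-1})^2-(v_i^k)^2\big).$$
Multiply by $\pi_i$, sum over $i$, and use (3.6) and Cauchy–Schwarz:
$$cQ_k\le N_{k-1}-N_k+CK^{-1/2}Q_k^{1/2}N_{k-1}^{1/2}.$$
Thus $N_k+\frac c2Q_k\le(1+C/K)N_{k-1}$, and so
$$\max_{k\le13K}N_k+\sum_{k=1}^{13K}Q_k\le CN_0 .\tag{3.7}$$

Next put $d^k=v^{k+1}-v^{k-1}$. By the symmetry of $\gamma$,
$$Q_{k+1}-Q_k=\sum_{i,j}\gamma_{ij}\,d_i^k\,(v_i^{k+1}+v_i^{k-1}-2v_j^k).$$
With $\pi_i\Pi_{ij}$ in place of $\gamma_{ij}$, the right side becomes
$$-\sum_i\pi_i(d_i^k)^2-2\sum_i\pi_id_i^k(\Pi v^k-v^{k+1})_i .$$
The last sum is nonnegative. Indeed, if $(\Pi v^k-v^{k+1})_i>0$, then $v_i^{k-1}=0$ and hence $d_i^k\ge0$. The error made in replacing $\gamma_{ij}$ is at most $CK^{-1/2}\|d^k\|(Q_k+Q_{k+1})^{1/2}$. Therefore
$$Q_{k+1}+\tfrac12\|d^k\|^2\le Q_k+\tfrac CK(Q_k+Q_{k+1}).$$

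By (3.7), some $k_0\in[1,K]$ has $Q_{k_0}\le CN_0/K$. Summing from $k_0$ and using (3.7) again gives
$$Q_{k+1}+\sum_{j=K}^k\|d^j\|^2\le CN_0/K\qquad(K\le k\le12K).$$
The lemma follows from $2(\bar v^j-\bar v^{j-1})=d^j$ and
$$2(\bar v^k_{i+1}-\bar v_i^k)=(v_{i+1}^{k+1}-v_i^k)-(v_i^{k+1}-v_{i+1}^k).\qquad\square$$

**Lemma 3.3.** *For every $\alpha>0$ and $0\le k\le n$,*
$$\Pi^k_{ij}\le C_\alpha(k+1)^{-1/2}e^{-\alpha|i-j|/\sqrt{k+1}} .$$

*Proof.* Fix $i$ and $\beta>0$. Apply Lemma 3.2 to $v^k=\Pi^kv^0$ with $\omega_l=e^{-2\beta|l-i|/\sqrt K}$. Comparing $\bar v_i^k$ with the next $\lceil\sqrt K\rceil$ values gives, for $K\le k\le 12K$,
$$(v_i^k)^2\le4(\bar v_i^k)^2\le CK^{-1/2}\|\bar v^k\|^2+CK^{1/2}\sum_l\omega_l(\bar v^k_{l+1}-\bar v^k_l)^2\le CK^{-1/2}\|v^0\|^2 .$$
The choice $v_l^0=\Pi^k_{il}/\omega_l$ yields
$$\sum_l(\Pi_{il}^k)^2e^{2\beta|l-i|/\sqrt K}\le C_\beta K^{-1/2}.$$
Reversibility and (2.3) give $\Pi^k_{lj}\le Ce^{C|l-j|/\sqrt K}\,\Pi^k_{jl}$.

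For $k\ge2$ take $K=\lfloor k/2\rfloor$ and write $\Pi^k=\Pi^K\Pi^{k-K}$. Cauchy–Schwarz with $\beta$ large gives the claim. The cases $k\le1$ are trivial. $\square$

**Lemma 3.4.** *For $0\le k<n$ and every node $y$, we have $|w^k(y)|\le C\langle y\rangle/\sqrt{(k+1)h}$.*

*Proof.* Let $\xi$ be the chain with transition matrix $P$. By (2.3), $\mathbb E_y\max_{j\le k}|\xi_j-y|^2\le Ckh$. Hence
$$|J^k(y)-f^0(y)|\le C\langle y\rangle\sqrt{kh}.\tag{3.8}$$
Subtracting consecutive steps of the recursion gives
$$w^0\ge-\langle y\rangle,\qquad\min(-\langle y\rangle,Pw^k)\le w^{k+1}\le\max(\langle y\rangle,Pw^k).$$
By induction, with $\mathbb E_y\max_{l\le k}\langle\xi_l\rangle\le C\langle y\rangle$,
$$-C\langle y\rangle\le w^k\le P^{k-j}(w^j)^++C\langle y\rangle\qquad(j\le k).\tag{3.9}$$
At a barrier $B$ the same induction gives $|w^k(B)|\le\langle B\rangle$. The lower bound in (3.9) and (3.8) imply
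$$\sum_{j\le k/2}(w^j)^+(z)\le\frac{J^{\lfloor k/2\rfloor+1}(z)-J^0(z)}h+C(k+1)\langle z\rangle\le C\langle z\rangle\sqrt{(k+1)/h}.$$

Now average the upper bound in (3.9) over $0\le j\le k/2$. The barriers contribute at most $C\langle y\rangle$. For interior $z$, Lemma 3.3 gives, uniformly in these $j$,
$$P^{k-j}(y,z)\le C(k+1)^{-1/2}e^{-|y-z|/(\delta\sqrt{k+1})}.$$
Hence $w^k(y)\le C\langle y\rangle+C(k+1)^{-1}\langle y\rangle\sqrt{(k+1)/h}$. $\square$

### 3.2. Remarks on the proof

**Remark 3.1 (approximate calibration).** In [3] the mean duration of a step is allowed to be $h+O(h^{3/2})$. This replaces $m_i$ in (2.2) by $m_i(1+O(\sqrt h))$, and (2.3) still holds. The measure $\mathcal R_s$ acquires extra atoms of size $O(\sqrt h)m_i|w^k_i|$. Their contribution to $Z(t,y)$ is at most
$$C\sqrt h\langle y\rangle\int_0^ts^{-1/2}\big(1+\delta/\sqrt{t-s}\big)\,ds\le C\sqrt h\langle y\rangle .$$
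So Theorem 2.1 holds for these trees too.

**Remark 3.2 (Dynkin games).** Let $f_*\ge f$ satisfy (2.1), and consider the payoff $f(\tau,X_\tau)1_{\tau\le\tau'}+f_*(\tau',X_{\tau'})1_{\tau'<\tau}$. The recursion becomes $J^{k+1}=\min(f_*^{k+1},\max(f^{k+1},PJ^k))$.

The proof of Lemma 3.4 is unchanged, since $J^k$ lies between $f^k$ and the one-player value. Now $\lambda^k>0$ only where $J^{k+1}=f^{k+1}$, and $\lambda^k<0$ only where $J^{k+1}=f_*^{k+1}$. Define $\tau_n'$ like $\tau_n$, using $f_*$. Then $A_{\tau_n\wedge\tau'}\le0\le A_{\tau\wedge\tau_n'}$ for all $\tau,\tau'$. By (3.5), each player secures $V_n$ up to $O(n^{-1/2})$.

## 4. Proof of Theorem 2.2

Again take $L=1$. Condition (2.1) holds with constant $1+r$. Put $\nu_0=(g'')^+$, so that $\nu_0([y,y+a])\le2+a$. Define
$$\nu(dz)=\nu_0(dz)+\langle z\rangle\,dz,\qquad\Phi_t(y)=t^{-1/2}\int e^{-|y-z|/\sqrt t}\,\nu(dz).$$
For $0<s\le t\le T$, direct estimates give
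$$c\langle y\rangle\le\Phi_t(y)\le C(\langle y\rangle+t^{-1/2}),\qquad\Phi_t(z)\le e^{|y-z|/\sqrt t}\Phi_t(y),\qquad G_s*\Phi_t+G_t*\Phi_s\le C\Phi_t .\tag{4.1}$$

Continue the recursion past step $n$, using the formula for $f$ at negative times. The functions $\Gamma^k=e^{r(T-kh)}J^k$ satisfy
$$\Gamma^0=g,\qquad\Gamma^{k+1}=\max(g,e^{-rh}P\Gamma^k).$$
They increase with $k$, so the sets $\mathcal D_k$ decrease. The barriers belong to every $\mathcal D_k$, and hence $\tau_n\le\zeta$.

It follows that the averages $\bar J^k,\bar w^k,\bar\lambda^k$ also satisfy (3.1). Let $\bar U,\bar{\mathcal R},\bar Z$ be built from them as in Section 3. Then (3.4) and (3.5) hold for these objects.

On each cell, $\mathcal Ig$ differs from the linear interpolant of $g$ by $O(h)$. Therefore
$$-Ch\le\mathcal Ig-g\le Ch\,\Phi_h .$$
Combining this with (4.3) below gives
$$\bar U(s,y)\ge f(T-s,y)-Ch\,\Phi_{s\vee h}(y).$$
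We also get $|\bar U(s,y)-f(T-s,y)|\le Ch\,\Phi_{s\vee h}(y)$ when $s=0$ or $y\in\mathcal D_{\lceil s/h\rceil}$, and $|\bar U(T,x)-V_n|\le Ch$.

Write $\Xi(\tau)=1+\mathbb E\,\Phi_{(T-\tau)\vee h}(X_\tau)$. By (3.5) and Lemma 4.2, for every stopping time $\tau\le T\wedge\zeta$,
$$\mathbb Ef(\tau,X_\tau)\le V_n+Ch\,\Xi(\tau),\qquad\mathbb Ef(\tau_n,X_{\tau_n})\ge V_n-Ch\,\Xi(\tau_n).\tag{4.2}$$
Lemma 4.3 gives $\Xi(\tau_n)\le C$, which settles the lower bound.

For the upper bound, divide $\delta$ by an integer $j$ and replace $n$ by $n'=j_0j^2n$. If $j_0$ is a large fixed integer, these finer trees are admissible, with $\sigma^*\sqrt{j_0}$ in place of $\sigma^*$. Lemma 4.3 and (4.2) give
$$\mathbb Ef(\tau_{n'},X_{\tau_{n'}})\le V_n+Ch .$$
As $j\to\infty$, the left side tends to $V$ by Theorem 2.1. $\square$

### 4.1. Technical estimates for the proof of Theorem 2.2

For $h\le t\le T$ let $\mathcal K(t)=\{0\le k<n:\ t/2\le(k+1)h\le2t\}$.

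**Lemma 4.1.** *Let $h\le t\le T$, $y\in\mathbb R$ and $\omega(z)=e^{-3|z-y|/\sqrt t}$. Then*
$$\widehat{w^k}\le C\Phi_t\qquad\text{if }0\le k\le n\text{ and }t/8\le(k+1)h\le8t,\tag{4.3}$$
$$\int\omega\,|\nabla\bar w^k|^2\,dz\le Ct^{-1/2}\Phi_t(y)^2\qquad\text{if }k\in\mathcal K(t),\tag{4.4}$$
$$\sum_{k\in\mathcal K(t),\,k\ge1}\int\omega\,D_k^2\,dz\le Cht^{-1/2}\Phi_t(y)^2,\qquad\text{where }D_k=\widehat{\bar w^k-\bar w^{k-1}} .\tag{4.5}$$

*Proof.* Put $v^k=e^{rkh}(\Gamma^{k+1}-\Gamma^k)/h$ at interior nodes, and $v^k=0$ elsewhere on $\mathbb Z$. Then
$$w^k=e^{-r(T-h)}v^k+\frac{e^{rh}-1}{h}J^k .\tag{4.6}$$
The recursion gives $0\le v^{k+1}\le\Pi v^k$, with $v^{k+1}=\Pi v^k$ at nodes outside $\mathcal D_{k+1}$. On $\mathcal D_{k+1}$ we have $v^0=\dots=v^k=0$. So $v$ is monotonically killed.

By (2.3),
$$v_i^0\le(\mathcal L_ng)_i^+\le C\nu([x_{i-1},x_{i+1}])/\delta .$$
Lemma 3.3, with $\alpha$ large, now gives (4.3) for $v^k$. Since $|J^k|\le C\langle\cdot\rangle$, (4.3) follows from (4.6).

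If $t\le100h$, then (4.4) and (4.5) follow from (4.3) and (4.1), because $|\nabla a|\le\widehat a/\delta$. Assume $t>100h$. We treat the two terms of (4.6) separately.

*The term $v$.* Let $K=\lfloor t/(5h)\rfloor$, and apply Lemma 3.2 to $(v^{K+j})_{j\ge0}$ with weights $\omega(x_i)$. By (4.1) and (4.3), $\|v^K\|^2\le C\sqrt K\,\Phi_t(y)^2$. Also $\mathcal K(t)\subset[2K,13K]$. Converting sums into integrals and using $\delta\sqrt K\asymp\sqrt t$ gives (4.4) and (4.5) for $v$.

*The term $J$.* Estimate (4.5) follows from $\bar J^k-\bar J^{k-1}=h\bar w^{k-1}$ and (4.3). For (4.4) it suffices to prove $|\nabla\Gamma^k|\le C\langle\cdot\rangle$ for $k\le n$. Put $s=(k+1)h$. We have $0\le\Gamma^k-g\le C\sqrt s$, and
$$-C\le\mathcal L_n\Gamma^k\le e^{r(T-kh)}w^k\le C\langle\cdot\rangle/\sqrt s .$$
For the lower bound, note that $P\Gamma^k\ge\Gamma^k$ outside $\mathcal D_{k+1}$. On $\mathcal D_{k+1}$ we have $\Gamma^k=g$, so $\mathcal L_n\Gamma^k\ge\mathcal L_ng\ge-C$ there.

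Any cell lies in a block of consecutive cells of total length $\asymp\sqrt s$. The mean slope of $\Gamma^k$ over the block is bounded. From one cell to the next, $\Delta_I\Gamma^k/\Delta_IS$ changes by $m_i(\mathcal L_n\Gamma^k)_i$. Summing these changes over the block proves the gradient bound. $\square$

**Lemma 4.2.** *For $0\le t\le T$ and $y\in\mathbb R$, we have $|\bar Z(t,y)|\le Ch\,\Phi_{t\vee h}(y)$.*

*Proof.* For $t\le4h$, use (3.4), Lemma 3.1, (4.3) and (4.1).

Let $t>4h$, and write $\psi_s=p_{t-s}(y,\cdot)$ and $\bar w(s)=\bar w^{\lfloor s/h\rfloor}$. Let $\mathcal G$ be the Green operator of $Y$ killed at the nodes. It is symmetric with respect to $m$, and $|\mathcal G\mathcal Ia|\le Ch\,\widehat a$.

On $I=[x_i,x_{i+1}]$ we have the identities
$$\psi\,\mathcal Ia-\mathcal I(\psi a)=(\psi-\mathcal I\psi)\,\mathcal Ia-\phi_i\phi_{i+1}\,\Delta_I\psi\,\Delta_Ia,\qquad\psi_s-\mathcal I\psi_s=-\mathcal G\mathcal L\psi_s=\mathcal G\,\partial_s\psi_s .$$
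Inserting them in (3.2) and using Lemma 3.1 gives $\bar{\mathcal R}_s(\psi_s)=F_s+E_s$, where
$$F_s=\int\partial_s\psi_s\;\mathcal G\mathcal I\bar w(s)\,dm,\qquad|E_s|\le\frac{Ch}{\sqrt{t-s}}\,\big(G_{t-s}*|\nabla\bar w(s)|\big)(y).$$

*The range $s\le t/2$.* Put $s'=s\vee h$. By Lemma 3.1, (4.3) and (4.1),
$$|F_s|\le Cht^{-1}(G_t*\Phi_{s'})(y)\le Cht^{-1}\Phi_t(y).$$
By (4.4), the mean of $|\nabla\bar w(s)|$ over $[z-\sqrt{s'},z+\sqrt{s'}]$ is at most $C\Phi_{s'}(z)/\sqrt{s'}$. The kernel $G_t$ varies by a bounded factor on such intervals. Hence $|E_s|\le Ch(ts')^{-1/2}\Phi_t(y)$. Both bounds integrate to at most $Ch\Phi_t(y)$.

*The range $t/2<s<t$.* With $\omega$ as in Lemma 4.1,
$$\int G_{t-s}(y-z)^2\,\omega(z)^{-1}dz\le C(t-s)^{-1/2}.\tag{4.7}$$
Cauchy–Schwarz and (4.4) give $|E_s|\le Ch(t-s)^{-3/4}t^{-1/4}\Phi_t(y)$. This integrates to at most $Ch\Phi_t(y)$.

For $F_s$, integrate by parts in $s$, recalling that $\bar w(s)$ is a step function. The boundary terms are at most $Ch\Phi_t(y)$, by (4.3) and (4.1). The jumps contribute at most
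$$Ch\sum_{t/2<kh<t}(G_{t-kh}*D_k)(y).$$
The single term with $t-kh\le h$ is bounded in the same way as the boundary terms. For the others, Cauchy–Schwarz, (4.7) and (4.5) bound the sum by
$$C\big(\sqrt t/h\big)^{1/2}\big(h/\sqrt t\big)^{1/2}\,\Phi_t(y)=C\Phi_t(y).\qquad\square$$

The last lemma is the one that avoids a logarithmic loss.

**Lemma 4.3.** *Let $\tau=\tau_{n'}$ come from an admissible tree with $n'\ge n$ steps. Then $\mathbb E\,\Phi_{(T-\tau)\vee h}(X_\tau)\le C$.*

*Proof.* Write $t=(T-\tau)\vee h$ and $y=X_\tau=Y_\tau$. Let $h',\delta'$ be the steps of the tree defining $\tau$. For integers $\rho\ge1$ put
$$\kappa_\rho=t^{-1/2}\,\nu_0\big([y-\rho\sqrt t,\,y+\rho\sqrt t]\big).$$
Then $\Phi_t(y)\le C\langle y\rangle+C\sum_\rho e^{-\rho}\kappa_\rho$. So it suffices to prove $\mathbb E\kappa_\rho\le C\rho^3$.

For a suitable $C$, the event $\Omega_0=\{|Y_T-y|\le C\sqrt t\}$ has conditional probability at least $1/2$ given $\mathcal F_\tau$. By Lemma 3.1, $Y_T$ has Lebesgue density at most $Ce^{-|z-x|}$. Put $\nu^*(z)=\sup_{a>0}\nu_0([z-a,z+a])/a$. Then, for all $a,\Lambda>0$,
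$$\mathbb E\,\nu_0([Y_T-a,Y_T+a])\le Ca,\qquad\mathbb P(\nu^*(Y_T)>\Lambda)\le C/\Lambda .\tag{4.8}$$
The first bound is Fubini's theorem. The second is the Hardy–Littlewood maximal inequality, applied on each unit interval.

Fix a large constant $C_0$. We split the expectation into three cases.

*Case 1: $t\le C_0\rho^2h$.* On $\Omega_0$ the interval defining $\kappa_\rho$ lies within $C\rho^2\sqrt h$ of $Y_T$. By (4.8), this case contributes at most $C\rho^2$.

In the remaining cases $t=T-\tau>C_0\rho^2h$, and we may assume $\delta'\le\sqrt t$.

*Case 2: $|y-B|\le3\rho\sqrt t$ for a finite barrier $B$.* Let $p^0$ be the density of $Y$ killed at $\zeta$. By symmetry and the Chapman–Kolmogorov equation, for $T/2\le u\le T$,
$$p^0_u(x,z)\le\sup_{z'}p_{u/2}(x,z')\;\mathbb P_z(\zeta>T/4)\le C|z-B| .$$
The last inequality holds because, for an interval of fixed length with endpoint $B$, the mean exit time and the probability of leaving at the other end are both $O(|z-B|)$. Together with Lemma 3.1, this bounds the Lebesgue density of the killed process by $C|z-B|$.

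Let $t_j=2^{-j}T$ with $j\ge2$, and suppose that Case 2 occurs with $t_j<t\le2t_j$. Since $\tau\le\zeta$, the process is almost surely alive at time $T-2t_j$. It then comes within $C\rho\sqrt{t_j}$ of $B$ by time $T$. The probability of this is at most
$$C\int_0^\infty a\,\exp\!\big(-c\,(a-C\rho\sqrt{t_j})_+^2/t_j\big)\,da\le C\rho^2t_j .$$
For $j=1$ this bound is trivial. Since $\kappa_\rho\le C\rho\,t_j^{-1/2}$ on this event, summing over $j$ gives $C\rho^3$.

*Case 3: neither of the above.* We first show that
$$\kappa_\rho\le C\langle y\rangle e^{C\rho^2}.\tag{4.9}$$
The point $y$ is an exercise node with $k=\lceil t/h'\rceil\ge C_0\rho^2$ steps left. Put $l=\lceil(\rho+1)\sqrt t/\delta'\rceil$. Then $l\asymp\rho\sqrt k$, and $[y-l\delta',y+l\delta']$ contains no barrier. Start the chain $\xi$ of this tree at $y$, and define
$$\Sigma_j=(\xi_j-y)/\delta',\qquad\eta=k\wedge\min\{j:|\Sigma_j|=l\}.$$

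Let $\theta=C_1\rho/\sqrt k$. If $C_1$ is large and $C_0\ge C_1^2$, then $8|b_i|\le\theta\le1$. By (2.3), the processes $e^{\pm\theta\Sigma_j-c\theta^2j}$ are then submartingales up to time $\eta$. Optional stopping gives
$$1\le e^{\theta l}\,\mathbb P(\Sigma_\eta=\pm l)+e^{-\theta l}+e^{\theta l-c\theta^2k}.$$
For $C_1$ large the last two terms sum to at most $1/2$. Hence $\mathbb P(\Sigma_\eta=\pm l)\ge\frac12e^{-C\rho^2}$ for each sign.

Let $\chi\ge0$ be the convex function with $\chi''=\nu_0$ and $\chi(y)=\chi'(y+)=0$. Then
$$g(z)\ge g(y)+g'(y+)(z-y)-\tfrac12(z-y)^2+\chi(z),\qquad\chi(y+l\delta')+\chi(y-l\delta')\ge t\kappa_\rho .$$
Since exercise at $y$ is optimal,
$$g(y)\ge\mathbb E\,e^{-r\eta h'}g(\xi_\eta)\ge\mathbb Eg(\xi_\eta)-Ct\langle y\rangle .$$
Moreover, $|\mathbb E\xi_\eta-y|+\mathbb E(\xi_\eta-y)^2\le Ct$. It follows that $\frac12e^{-C\rho^2}t\kappa_\rho\le\mathbb E\chi(\xi_\eta)\le Ct\langle y\rangle$, which is (4.9).

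On $\Omega_0$ we also have $\kappa_\rho\le C\rho\,\nu^*(Y_T)$. By (4.9) and (4.8), Case 3 contributes at most
$$C\,\mathbb E\langle Y_\tau\rangle^2+C\rho\,\mathbb E\min\big(e^{C\rho^2},\nu^*(Y_T)\big)\le C\rho^3 .\qquad\square$$

### 4.2. Proof of Corollary 2.3

Let $\sigma$ be the volatility, $d$ the dividend yield and $\mathsf K$ the strike. The log-price is a Brownian motion with volatility $\sigma$ and drift $\mu=r-d-\sigma^2/2$. The payoff $g(y)=(\mathsf K-e^y)^+$ satisfies Assumption 2.2 with $L=\mathsf K$.

The Cox–Ross–Rubinstein walk has steps $\pm\delta$, where $\delta=\sigma\sqrt h$. Their probabilities are $(1\pm b)/2$, with
$$b=\frac{e^{(r-d)h}-\cosh\delta}{\sinh\delta}=\frac{\mu\delta}{\sigma^2}+O(\delta^3).$$
For large $n$ put
$$\mu_n=\delta b/h=\mu+O(h),\qquad\sigma_n^2=\sigma^2\,b/\operatorname{artanh}b=\sigma^2+O(h),$$
with $\sigma_n=\sigma$ if $b=0$.

A Brownian motion with these parameters leaves $(-\delta,\delta)$ through $\pm\delta$ with probabilities $(1\pm b)/2$, and its mean exit time is $h$. The walk is therefore exactly its tree (2.2), with $q_i=1$. Theorem 2.2 applies with a constant independent of $n$.

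Finally, $g$ is Lipschitz. Replacing $(\mu_n,\sigma_n)$ by $(\mu,\sigma)$ thus changes the continuous-time value by at most
$$\mathsf K\Big(|\mu_n-\mu|\,T+|\sigma_n-\sigma|\,\mathbb E\max_{u\le T}|W_u|\Big)=O(h).\qquad\square$$

## 5. Examples

In this section $Y=W$, $x=0$, $T=1$, $\bar\sigma=\sqrt2$, and there are no barriers. Then $P_{i,i\pm1}=1/4$.

### 5.1. The rate $n^{-1/2}$ is sharp

Let
$$f(u,y)=1-\min\big\{1,\ \big||y|-1\big|,\ 1-u+(|y|-1)^+\big\}.$$
Stopping at the first visit to $\pm1$, or at maturity if there is none, shows that $V=1$.

By Donsker's theorem, the event that $\xi_k\ge2$ for all $n/2\le k\le n$ has probability at least $c$ for large $n$. On this event every discrete stopping rule earns at most $1-\min(1/2,\operatorname{dist}(1,\delta\mathbb Z))$. Since $1/\delta=\sqrt{n/2}$, the distance is at least $\delta/4$ for infinitely many $n$. Hence
$$\limsup_n\sqrt n\,(V-V_n)>0 .$$

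### 5.2. The rate $n^{-1}$ is sharp

Let $r=0$ and $g(y)=y^+$. Waiting until maturity is optimal in both models, so $V=(2\pi)^{-1/2}$. The variable $2\xi_n/\delta$ is distributed as a simple random walk after $2n$ steps. By Stirling's formula,
$$V_n=\frac{\delta n}2\binom{2n}n4^{-n}=V\Big(1-\frac1{8n}+O(n^{-2})\Big).$$

### 5.3. The embedded stopping time can be much worse

The rule in [3] is $\tilde\tau_n=T\wedge\vartheta_{\eta^*}$, where $\eta^*$ is the first exercise date of the sampled chain. We show that, over rewards with $L=1$, its worst loss is at least $cn^{-1/4}/\log n$.

Choose $\varepsilon\sim n^{-1/4}/\log n$ with $2\pi\varepsilon\in\delta\mathbb N$, and let
$$f(u,y)=u+\varepsilon\big(1+\cos(y/\varepsilon)\big)\le1+2\varepsilon .$$
From any node, the chain reaches $2\pi\varepsilon\mathbb Z$ within $k_0=\lceil Cn\varepsilon^2\log n\rceil=o(\sqrt n)$ steps, except with probability at most $1/n$. So waiting until date $n-k_0$ and then stopping at the first peak earns at least $1-k_0h+2\varepsilon(1-1/n)$. It follows that $\eta^*\ge n-2k_0$. By Theorem 2.1 it also follows that $V=1+2\varepsilon-o(\varepsilon)$.

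By Brownian scaling, the variables $(\vartheta_{k+1}-\vartheta_k)/h$ are independent and share a fixed law, with mean one and finite positive variance. The central limit theorem gives $\mathbb P(\vartheta_{n-2k_0}>1)\to1/2$. Also $\mathbb P(\cos(W_1/\varepsilon)\le1/2)\to2/3$.

Both events therefore occur together with probability at least $1/6-o(1)$. In that case $\tilde\tau_n=1$ and the reward is at most $1+\frac32\varepsilon$. Hence
$$V-\mathbb Ef(\tilde\tau_n,W_{\tilde\tau_n})\ge\big(\tfrac1{12}-o(1)\big)\varepsilon ,$$
whereas $\tau_n$ loses $O(n^{-1/2})$.
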